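# A short proof of endpoint localization for directed polymers with an arbitrary reference walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bates and Chatterjee (for simple random walk) and Bates (for an arbitrary walk) proved that the endpoint distribution of a directed polymer is asymptotically purely atomic, and geometrically localized with positive density, exactly when the quenched free energy is below the annealed one. Their proofs compactify the space of endpoint distributions and analyse a variational problem on the compactification. We give a short, self-contained proof from three elementary finite-time inequalities, under a weaker moment assumption.

## 1. Introduction

### The theorem

Let $(\omega_i)_{i\ge0}$ be a random walk on $\mathbb Z^d$ with i.i.d. steps of an arbitrary law $q$. Write $P_f,E_f$ for its law and expectation when $\omega_0$ has law $f$, and $P,E$ when $\omega_0=0$.

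The environment $(\eta(i,x))_{i\ge1,\,x\in\mathbb Z^d}$ consists of i.i.d. copies of a nonconstant real random variable $\eta$. Its law and expectation are $\mathbf P,\mathbf E$, and $\mathcal F_n$ is generated by the $\eta(i,x)$ with $i\le n$. Fix $\beta>0$ and assume

$$
\lambda(\beta):=\log\mathbf E e^{\beta\eta}<\infty,\qquad \mathbf E\eta^2<\infty. \tag{H}
$$

The partition function and the endpoint distribution are

$$
Z_n=E\big[e^{\beta\sum_{i=1}^n\eta(i,\omega_i)}\big],\qquad
f_n(x)=Z_n^{-1}E\big[e^{\beta\sum_{i=1}^n\eta(i,\omega_i)};\ \omega_n=x\big].
$$

The free energy $p(\beta)=\lim_n n^{-1}\log Z_n$ exists almost surely, is deterministic, and is at most $\lambda(\beta)$. We reprove this in Section 2.

For a probability vector $f$ on $\mathbb Z^d$, let

$$
A_\varepsilon(f)=\sum_x f(x)\,\mathbf 1\{f(x)>\varepsilon\}
$$

be the mass of its $\varepsilon$-atoms. Let $\mathcal G_{\delta,K}$ be the set of $f$ that give mass greater than $1-\delta$ to some set of $\ell^1$-diameter at most $K$. We write time averages as $\langle x_n\rangle_N=\frac1N\sum_{n=0}^{N-1}x_n$.

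**Theorem.** *Assume* (H).

*If $p(\beta)<\lambda(\beta)$, then:*

* **(a1)** *For every positive sequence $\varepsilon_n\to0$, we have $\langle A_{\varepsilon_n}(f_n)\rangle_N\to1$ a.s.*
* **(a2)** *For every $\delta>0$ there are deterministic $K<\infty$ and $\theta>0$ such that $\liminf_N\langle\mathbf 1\{f_n\in\mathcal G_{\delta,K}\}\rangle_N\ge\theta$ a.s.*

*If $p(\beta)=\lambda(\beta)$, then:*

* **(b1)** *There is a deterministic positive sequence $\varepsilon_n\to0$ such that $\langle A_{\varepsilon_n}(f_n)\rangle_N\to0$ a.s.*
* **(b2)** *For all $\delta\in(0,1)$ and $K>0$, we have $\langle\mathbf 1\{f_n\in\mathcal G_{\delta,K}\}\rangle_N\to0$ a.s.*

This contains both main results of Bates [2]. Parts (a1) and (b1) are his Theorem 1.1, and parts (a2) and (b2) are his Theorem 1.2. He assumes

$$
\beta<\beta_{\max}:=\sup\{t\ge0:\lambda(\pm t)<\infty\},
$$

which implies (H).

### Previous work

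For simple random walk, Carmona and Hu [6] and Comets, Shiga and Yoshida [7] showed that $p(\beta)<\lambda(\beta)$ is equivalent to the presence of a macroscopic atom at a positive density of times. Vargas [11] introduced asymptotic pure atomicity, which is property (a1). He proved it, in probability, for heavy-tailed environments with $\lambda(\beta)=\infty$. For certain other unbounded environments he showed that the atoms carry any prescribed fraction of the mass less than one, provided the temperature is low enough.

Bates and Chatterjee [3] proved the theorem for simple random walk when $\lambda(\pm2\beta)<\infty$. Bates [2] extended it to arbitrary walks and all $\beta<\beta_{\max}$. Continuous-space analogues are due to Bröker and Mukherjee [5] and to Bakhtin and Seo [1].

To my knowledge, every existing proof in this generality uses a compactification of the type introduced by Mukherjee and Varadhan [10]. In [2, 3] the steps are:

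1. construct a compact metric space of "partitioned subprobability measures";
2. prove that the one-step update map is continuous on it;
3. show that empirical measures approach the fixed points of this map;
4. derive a variational formula for $p(\beta)$ and study its minimizers;
5. transfer the conclusions back to $(f_n)$ by semicontinuity.

### What is new

The contribution is a proof that needs none of these five steps. In particular, the variational formula is neither used nor reproved. No result about polymers is quoted. Beyond first-course probability, the only tool is the Efron–Stein inequality, which serves only to reprove the convergence of the free energy. The proof also gives the weaker hypothesis (H) and the explicit bound (9) below.

The idea for (a1) is as follows. Put $\gamma=\lambda(\beta)-p(\beta)$. In $m$ steps from a point mass, the logarithm of the normalized partition function drops by $m\gamma+o(m)$ on average. No initial distribution loses more than a point mass, and a thinly spread one loses only $O(1)$. The polymer itself loses $m\gamma$ per $m$ steps in the long run. Hence almost none of its mass can be thinly spread.

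Comparing the mass of the atoms with a conditional increment of $\log Z_n$, and then applying the martingale law of large numbers, is Vargas's strategy [11]. He uses one-step increments. The new point is that the comparison becomes sharp for long blocks.

For (a2) we use a local modification of the environment, as in finite-energy arguments in percolation. The preliminaries in Section 2 and the one-step argument in Section 5 are variants of standard arguments from [6, 7, 9].

## 2. The loss over a block

Put $\xi(i,x)=e^{\beta\eta(i,x)-\lambda(\beta)}$. These weights are i.i.d., positive and nonconstant, with $\mathbf E\xi=1$ and $\mathbf E\log^2\xi<\infty$. For a probability vector $f$ and a set $S\subset\mathbb Z^d$, define

$$
W_m(f;S)=E_f\Big[\prod_{i=1}^m\xi(i,\omega_i);\ \omega_m\in S\Big],\qquad W_m(f)=W_m(f;\mathbb Z^d).
$$

Then $\mathbf EW_m(f)=1$. Write $W_m=W_m(\delta_0)=e^{-m\lambda(\beta)}Z_m$.

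By the Markov property of the walk and the independence of the time layers, conditionally on $\mathcal F_n$,

$$
\Big(\frac{W_{n+m}}{W_n},\ f_{n+m}\Big)\quad\text{has the law of}\quad
\Big(W_m(f),\ \frac{W_m(f;\cdot)}{W_m(f)}\Big)\quad\text{at } f=f_n. \tag{1}
$$

We need one moment bound:

$$
\mathbf E\log^2W_m(f)\le v_m:=1+m^2\,\mathbf E\log^2\xi. \tag{2}
$$

On $\{W_m(f)\ge1\}$, use $\log^2t\le t$. On the complement, Jensen's inequality gives $0>\log W_m(f)\ge E_f\sum_{i=1}^m\log\xi(i,\omega_i)$, and the last expression has second moment at most $m^2\mathbf E\log^2\xi$. This proves (2). The same argument applies with any fixed probability law on paths in place of $P_f$.

Define the *loss*

$$
L_m(f)=-\mathbf E\log W_m(f),\qquad \ell_m=L_m(\delta_0).
$$

We have $W_m(f)=\sum_xf(x)W_m(\delta_x)$, and every $W_m(\delta_x)$ has the law of $W_m$. Jensen's inequality therefore shows that

$$
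L_m\text{ is convex},\qquad 0\le L_m(f)\le\ell_m. \tag{3}
$$

By (1) and (3), $\ell_{n+m}=\ell_n+\mathbf EL_m(f_n)\le\ell_n+\ell_m$. By Fekete's lemma,

$$
\gamma:=\lim_m\ell_m/m=\inf_m\ell_m/m\in[0,\infty).
$$

We use the martingale law of large numbers in the following form. If $m\ge1$ is fixed, $X_n$ is $\mathcal F_{n+m}$-measurable, and $\sup_n\mathbf EX_n^2<\infty$, then

$$
\big\langle X_n-\mathbf E[X_n\mid\mathcal F_n]\big\rangle_N\to0\quad\text{a.s.} \tag{4}
$$

Indeed, along each residue class modulo $m$ the summands are $L^2$-bounded martingale differences $Y_1,Y_2,\dots$. Thus $\sum_jY_j/j$ converges a.s., and Kronecker's lemma applies.

**Lemma 1.** *Almost surely $n^{-1}\log W_n\to-\gamma$, so that $\gamma=\lambda(\beta)-p(\beta)$. Moreover, almost surely, for every $m\ge1$,*

$$
\langle L_m(f_n)\rangle_N\to m\gamma. \tag{5}
$$

*Proof.* The Efron–Stein inequality [4, Theorem 3.1] states the following. If $U$ is a square-integrable function of $n$ independent random elements, and $U_k$ is a square-integrable function of all but the $k$th, then $\operatorname{Var}U\le\sum_k\mathbf E(U-U_k)^2$.

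Let $W_n^{(k)}$ be $W_n$ with the weights at time $k$ replaced by $1$. Then $W_n/W_n^{(k)}=\sum_xg(x)\xi(k,x)$, where $g$ is a random probability vector independent of layer $k$. Conditioning on $g$ and using (2), we get $\mathbf E\log^2(W_n/W_n^{(k)})\le v_1$. Hence $\operatorname{Var}\log W_n\le v_1n$. By Chebyshev's inequality and Borel–Cantelli, $k^{-2}\log W_{k^2}\to-\gamma$ a.s.

By (1) and (2), the sum $\sum_{k^2\le i<(k+1)^2}|\log(W_{i+1}/W_i)|$ has second moment at most $(2k+1)^2v_1$. It is therefore $o(k^2)$ a.s., again by Chebyshev and Borel–Cantelli. This fills the gaps between the squares and proves the first claim.

Now take $X_n=-\log(W_{n+m}/W_n)$. By (1) and (2), $\mathbf E[X_n\mid\mathcal F_n]=L_m(f_n)$ and $\mathbf EX_n^2\le v_m$. By telescoping,

$$
\langle X_n\rangle_N=-\frac1N\sum_{j=0}^{m-1}\log\frac{W_{N+j}}{W_j}\to m\gamma\quad\text{a.s.}
$$

So (5) follows from (4). ∎

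## 3. Pure atomicity: proof of (a1)

**Lemma 2.** *For each $m\ge1$ there is $C_m<\infty$ such that, for every probability vector $f$ and every $\varepsilon>0$,*

$$
L_m(f)\le\ell_m\,A_\varepsilon(f)+\log2+C_m\sqrt\varepsilon. \tag{6}
$$

*Proof.* We first show that every probability vector $h$ satisfies

$$
L_m(h)\le\log2+C_m\|h\|_\infty^{1/2}. \tag{7}
$$

Choose $T$ with $(\mathbf E[\xi\wedge T])^m\ge3/4$. Let $V$ be $W_m(h)$ with each weight $\xi$ replaced by $\xi\wedge T$. Then $V\le W_m(h)$ and $\mathbf EV\ge3/4$.

The products of the truncated weights along two paths lie in $[0,T^m]$. They are independent unless the paths meet at some time $1\le i\le m$. Also $P_h(\omega_i=y)=\sum_xh(x)P(\omega_i=y-x)\le\|h\|_\infty$ for every $y$. Therefore

$$
\operatorname{Var}V\le T^{2m}\sum_{i=1}^mP_h^{\otimes2}(\omega_i=\omega_i')\le mT^{2m}\|h\|_\infty .
$$

Chebyshev's inequality gives $\mathbf P(W_m(h)<1/2)\le16mT^{2m}\|h\|_\infty$. By Cauchy–Schwarz and (2),

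$$
L_m(h)\le\log2+\mathbf E\big[|\log W_m(h)|;\ W_m(h)<\tfrac12\big]\le\log2+4T^m\sqrt{mv_m}\,\|h\|_\infty^{1/2}.
$$

This is (7), with $C_m=4T^m\sqrt{mv_m}$.

Now let $s=A_\varepsilon(f)$. If $s=1$, then (6) follows from (3). Otherwise write $f=sg+(1-s)h$, where $h$ is $f$ conditioned on $\{x:f(x)\le\varepsilon\}$ and $g$ is a probability vector. Then $\|h\|_\infty\le\varepsilon/(1-s)$, so (3) and (7) give

$$
L_m(f)\le s\ell_m+(1-s)\Big(\log2+C_m\sqrt{\tfrac{\varepsilon}{1-s}}\Big)\le s\ell_m+\log2+C_m\sqrt\varepsilon.\qquad∎
$$

*Proof of* (a1). Suppose $\gamma>0$. Apply (6) with $f=f_n$ and $\varepsilon=\varepsilon_n$, average over $n<N$, and use (5). Almost surely, for every $m$,

$$
\liminf_N\,\langle A_{\varepsilon_n}(f_n)\rangle_N\ge\frac{m\gamma-\log2}{\ell_m}. \tag{8}
$$

Since $\ell_m/m\to\gamma>0$, the right side tends to $1$ as $m\to\infty$. ∎

For a fixed $\varepsilon>0$, the same argument gives

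$$
\liminf_N\,\langle A_\varepsilon(f_n)\rangle_N\ge\sup_{m\ge1}\frac{m\gamma-\log2-C_m\sqrt\varepsilon}{\ell_m}\quad\text{a.s.} \tag{9}
$$

## 4. Geometric localization: proof of (a2)

We show that the neighbourhood of any one atom has a uniformly positive chance of capturing almost all the mass.

**Lemma 3.** *For all $\varepsilon,\delta>0$ there are $m\ge1$, $K<\infty$ and $c>0$ such that every probability vector $f$ with $\|f\|_\infty>\varepsilon$ satisfies*

$$
\mathbf P\Big(\frac{W_m(f;\cdot)}{W_m(f)}\in\mathcal G_{\delta,K}\Big)\ge c .
$$

*Proof.* Since $\xi$ is nonconstant with mean $1$, there are $1<a\le b<\infty$ with $\pi:=\mathbf P(a\le\xi\le b)>0$. Choose $m\ge1$ so that $8/(\varepsilon a^m)<\delta$. Let $D$ be the $\ell^1$-diameter of $\{\omega_0,\dots,\omega_m\}$. Its law does not depend on the starting point. Choose $R\ge1$ so that $P(D>R)\le\frac12b^{-m}$.

Pick $x$ with $f(x)>\varepsilon$, and let $B_r$ be the closed $\ell^1$-ball of radius $r$ about $x$. The event

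$$
\Gamma=\{a\le\xi(i,y)\le b\ \text{ for all }1\le i\le m,\ y\in B_R\}
$$

has probability $\pi^{m|B_R|}$.

A path from $x$ with $D\le R$ stays in $B_R$. So on $\Gamma$,

$$
W_m(f)\ge f(x)\,P(D\le R)\,a^m\ge\varepsilon a^m/2 .
$$

Conditionally on $\Gamma$, the weights are still independent. They have mean at most $b$ in $B_R$ and mean $1$ elsewhere. A path that ends outside $B_{2R}$ and has $D\le R$ never visits $B_R$. Splitting the paths according to whether $D\le R$, we obtain

$$
\mathbf E\big[W_m(f;B_{2R}^c)\mid\Gamma\big]\le1+b^mP(D>R)\le2 .
$$

By Markov's inequality, $W_m(f;B_{2R}^c)\le4$ with conditional probability at least $1/2$. When this and $\Gamma$ both occur,

$$
\frac{W_m(f;B_{2R}^c)}{W_m(f)}\le\frac8{\varepsilon a^m}<\delta .
$$

Take $K=4R$ and $c=\frac12\pi^{m|B_R|}$. Neither depends on $f$. ∎

*Proof of* (a2). Suppose $\gamma>0$. Taking $m$ large and then $\varepsilon$ small, we find a deterministic $\varepsilon>0$ for which the right side of (9) is at least $1/2$. Now let $m,K,c$ be given by Lemma 3 for this $\varepsilon$ and the given $\delta$. By (1),

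$$
\mathbf P(f_{n+m}\in\mathcal G_{\delta,K}\mid\mathcal F_n)\ge c\,\mathbf 1\{\|f_n\|_\infty>\varepsilon\}\ge c\,A_\varepsilon(f_n).
$$

By (4) and (9), $\liminf_N\langle\mathbf 1\{f_{n+m}\in\mathcal G_{\delta,K}\}\rangle_N\ge c/2$ a.s. Shifting the index by $m$ changes the average by at most $m/N$. So (a2) holds with $\theta=c/2$. ∎

## 5. High temperature: proofs of (b1) and (b2)

**Lemma 4.** *For each $\varepsilon\in(0,1]$ there is $\kappa>0$ such that $L_1(f)\ge\kappa\,\mathbf 1\{\|f\|_\infty>\varepsilon\}$ for every probability vector $f$.*

*Proof.* Let $\psi(t)=-\mathbf E\log(1-t+t\xi)$ for $t\in[0,1]$. This function is finite and convex, with $\psi(0)=0$. By the strict form of Jensen's inequality, $\psi(t)>0$ for $t>0$. Hence $\psi$ is increasing.

We have $W_1(f)=\sum_y(f*q)(y)\,\xi(1,y)$. If $\|f\|_\infty>\varepsilon$, then some $y$ has $t:=(f*q)(y)\ge\varepsilon\|q\|_\infty$. Jensen's inequality, conditionally on $\xi(1,y)$, gives

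$$
L_1(f)\ge\psi(t)\ge\psi(\varepsilon\|q\|_\infty)=:\kappa .
$$

For all other $f$, use $L_1(f)\ge0$. ∎

Suppose $\gamma=0$. Lemma 4 and (5) with $m=1$ show that, almost surely,

$$
u_N(\varepsilon):=\big\langle\mathbf 1\{\|f_n\|_\infty>\varepsilon\}\big\rangle_N\to0\qquad\text{for every }\varepsilon\in(0,1]. \tag{10}
$$

*Proof of* (b2). A set of diameter at most $K$ has at most $(2K+1)^d$ points. So $f\in\mathcal G_{\delta,K}$ implies $\|f\|_\infty>(1-\delta)(2K+1)^{-d}$, and (10) applies. ∎

*Proof of* (b1). By (10), there are deterministic integers $N_1<N_2<\cdots$ with

$$
\mathbf P\Big(\sup_{N\ge N_k}u_N(1/k)>1/k\Big)\le2^{-k}.
$$

Set $\varepsilon_n=1$ for $n<N_1$, and $\varepsilon_n=1/k$ for $N_k\le n<N_{k+1}$. If $N_k\le N<N_{k+1}$, then $\varepsilon_n\ge1/k$ for all $n<N$, so

$$
\langle A_{\varepsilon_n}(f_n)\rangle_N\le u_N(1/k).
$$

By Borel–Cantelli, almost surely the right side is at most $1/k$ for all large $k$ and all such $N$. ∎

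This completes the proof of the theorem.

## 6. Two complements

**The critical temperature.** Bates also states his theorems in terms of a critical value $\beta_c$ [2, Theorems 5.3 and 5.4]. To obtain that form we need $\gamma$ to be nondecreasing in $\beta$. This was proved by Comets and Yoshida [8] for simple random walk and in [2, Proposition 2.4] in general. Here is a finite-difference version of their argument, which avoids differentiating under the expectation.

Let $0\le\beta<\beta'<\beta_{\max}$, and use primes for quantities at $\beta'$. The difference $\xi'-\xi$ has mean zero. It has the sign of $\eta-t_0$, where $t_0=(\lambda(\beta')-\lambda(\beta))/(\beta'-\beta)$. So every nonincreasing $\phi:\mathbb R\to[0,\infty)$ satisfies

$$
\xi'\phi(\eta)\le\xi\phi(\eta)+(\xi'-\xi)\phi(t_0),
\qquad\text{and hence}\qquad
\mathbf E[\xi'\phi(\eta)]\le\mathbf E[\xi\phi(\eta)].
$$

The variable $1/W_n$ is nonincreasing in each $\eta(i,x)$. Apply the last inequality at the $n$ sites of a fixed path, one site at a time, conditionally on all other sites. This gives

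$$
\mathbf E\Big[W_n^{-1}\prod_{i=1}^n\xi'(i,\omega_i)\Big]\le\mathbf E\Big[W_n^{-1}\prod_{i=1}^n\xi(i,\omega_i)\Big].
$$

Averaging over the path yields $\mathbf E[W_n'/W_n]\le1$. By Jensen's inequality $\ell_n'\ge\ell_n$, so $\gamma'\ge\gamma$.

The functions $p$ and $\lambda$ are convex by Hölder's inequality, so $\gamma$ is continuous on $(0,\beta_{\max})$. Put $\beta_c=\sup\{\beta\in[0,\beta_{\max}):\gamma(\beta)=0\}$. For $0<\beta<\beta_{\max}$, it follows that (a1) and (a2) hold when $\beta>\beta_c$, while (b1) and (b2) hold when $\beta\le\beta_c$.

**Other groups.** Bates [2, Section 1.4] expects analogues of his theorems on other Cayley graphs. The proof above applies to a walk with i.i.d. right increments on any finitely generated group. Replace the $\ell^1$-distance by the left-invariant word metric, $y-x$ by $x^{-1}y$, and $(2K+1)^d$ by the size of a ball of radius $K$.
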